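# The free boundary in the continuous casting problem is analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the steady two-phase continuous casting problem $\Delta_pu=\partial_z\beta(u)$ in a cylinder, with lateral temperature nondecreasing along the axis. For every dimension and every $1<p<\infty$, we prove that every weak solution is classical. There is no mushy region, the interface is a real-analytic graph without singular points, and the temperature is analytic up to the interface from both sides. We also construct a classical solution of the one-phase problem. The main step is an interior bound for the slope of the interface.

## 1. Introduction

Let $N\ge2$, $1<p<\infty$, $a\ge0$ and $\ell>0$. Let $\Omega\subset\mathbb R^{N-1}$ be a bounded connected Lipschitz domain. Write $Q=\Omega\times(0,L)$, $X=(x,z)$ and $F(\xi)=|\xi|^{p-2}\xi$. Fix $m^+>0$, $m^-\ge0$ and a Hölder continuous $g\in W^{1,p}(Q)$ such that

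$$g(\cdot,0)=-m^-,\qquad g(\cdot,L)=m^+,\qquad g(x,\cdot)\text{ is nondecreasing for }x\in\partial\Omega .$$

A *weak solution* is a pair $(u,\chi)$ with $u$ bounded, $u-g\in W_0^{1,p}(Q)$, $1_{\{u>0\}}\le\chi\le1_{\{u\ge0\}}$ and

$$\operatorname{div}F(\nabla u)=\partial_z(au+\ell\chi)\quad\text{in }\mathcal D'(Q).\tag{1.1}$$

**Theorem 1 (two phases).** *Let $m^->0$. Weak solutions exist. For every weak solution there is a real-analytic function $h:\Omega\to(0,L)$ with the following properties.*

*(a) $u<0$ for $z<h(x)$, and $u>0$ for $z>h(x)$.*

*(b) Near $\Gamma=\{z=h(x)\}$, the function $u$ is real-analytic up to $\Gamma$ from each side. Both one-sided values of $u_z$ are positive, and*

$$|\nabla u^+|^{p-1}-|\nabla u^-|^{p-1}=\frac{\ell}{\sqrt{1+|\nabla h|^2}}\quad\text{on }\Gamma.\tag{1.2}$$

*In particular, $u$ is locally Lipschitz in $Q$. If $g(x,\cdot)$ has exactly one zero for at least one $x\in\partial\Omega$, the weak solution is unique.*

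**Theorem 2 (one phase).** *Let $m^-=0$. There is a weak solution with $u\ge0$, $u_z\ge0$, $\chi=1_{\{u>0\}}$ and $\{u>0\}=\{z>h(x)\}$, where $h:\Omega\to[0,L)$ is real-analytic on the open set $\{h>0\}$. The free boundary $\Gamma=Q\cap\partial\{u>0\}$ is the graph of $h$ over this set. Near $\Gamma$, the function $u$ is analytic up to $\Gamma$ from above, and (1.2) holds.*

Theorem 1 can be applied in subcylinders, with $g=u$. It therefore covers any solution that is nondecreasing in $z$ and has these top and bottom values, whatever the lateral boundary condition.

We do not treat non-monotone data or regularity up to the lateral wall. We do not claim uniqueness in Theorem 2.

### Previous results

For $p>2$, Karakhanyan [K1] proved that two-phase solutions are log-Lipschitz. He also proved that the free boundary of a monotone one-phase solution is a continuous graph when $N=2$. For related one-phase quasilinear problems, Challal and Lyaghfouri obtained lower semicontinuous graphs in all dimensions [CL1] and continuous graphs in the plane [CL2]. For $p\ne2$, I know of no result for (1.1) beyond continuity of the interface.

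For $p=2$, two-phase solutions are Lipschitz [KR, K2], and free boundaries that are *assumed* to be Lipschitz are $C^1$ [K2]. Monotone one-phase solutions of linear equations have Lipschitz free boundaries [K3]. Earlier work for $p=2$ includes Yi [Y] on uniqueness and Chen–Yi [CY] on comparison and regularity of the interface. I have not been able to consult [CY], and claim no novelty for the $p=2$ configurations covered there.

Lewis–Nyström [LN] and Ferrari–Lederman [FL] study two-phase problems for the $p$-Laplacian. Their free boundary results assume a Lipschitz or flat interface, and a nondegenerate condition that does not depend on the normal. Condition (1.2) depends on the normal and degenerates where the interface is vertical. This is a real obstruction to a local theorem: for $p=2$ and $N\ge3$, the function $u=x_1x_2$ solves (1.1), is nondecreasing in $z$, and has a singular interface.

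### Method and credits

We prove the interior estimate $|\nabla u|\le C(u_z+|u|)$ by carrying information upward from the bottom of the cylinder. It is an analogue of the De Silva–Jerison gradient bound for one-phase Bernoulli minimizers [DJ], and our cutoff is modelled on Korevaar's [Ko]. The new point is that the latent heat absorbs the error terms wherever the gradient is small. What remains is superlinear, and De Giorgi iteration removes it.

We then use an infinitesimal version of Caffarelli's improvement of the monotonicity cone [C], arranged so that no Harnack inequality is needed in the negative phase. Analyticity follows by the method of [KNS]. Arbitrary weak solutions are reached by doubling the variable $z$, in the spirit of Kruzhkov and Carrillo [Ca].

Besides linear elliptic theory, we use the following standard facts.

* **(S1)** Bounded solutions of $\operatorname{div}(F(\nabla u)-b)=0$, with $b$ bounded and Hölder boundary data, are Hölder continuous up to a Lipschitz boundary [LU]. Nonnegative solutions in $B_{2r}$ satisfy Harnack's inequality in $B_r$ if $|b|\le C(u/r)^{p-1}$. Nonnegative $p$-superharmonic functions satisfy the weak Harnack inequality [T].
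* **(S2)** Bounded solutions of $\Delta_pu=au_z$ satisfy $C^{1,\alpha}$ estimates in the interior, and up to $C^{1,\alpha'}$ boundary portions on which they are constant [Li]. They are smooth where $\nabla u\neq0$.
* **(S3)** If $\Delta_pu=0$, then $F(\nabla u)\in W^{1,2}_{\rm loc}$ [CM].

The Hölder and $C^{1,\alpha}$ estimates also hold for the regularized operators below. Weak solutions satisfy $-m^-\le u\le m^+$, as one sees by testing with $(u-m^+)^+$ and $(u+m^-)^-$. We write $T_\delta(s)=\min(s^+/\delta,1)$.

## 2. Approximation

Fix a smooth nondecreasing $\Psi$ with $\Psi=0$ on $(-\infty,-2]$ and $\Psi=1$ on $[-1,\infty)$. Define a smooth convex function $f=f_\varepsilon$ by

$$f(0)=0,\qquad f'(s)=\operatorname{sign}(s)\,\Psi(\varepsilon\log|s|).$$

Then $0\le f(s)\le|s|$, and $|f'(s)|=1$ for $|s|\ge e^{-1/\varepsilon}$. The purpose of the logarithm is that

$$\sup|sf''(s)|+\int_{\mathbb R}|(sf''(s))'|\,ds\le C\varepsilon.\tag{2.1}$$

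Put $H=(1+f')/2$ if $m^->0$, and $H=f'$ if $m^-=0$. In both cases $H(-m^-)=0$ for small $\varepsilon$. From now on $\beta(s)=as+\ell H(s)$, so that $\beta'=a+\ell'f''$ with $\ell'\in\{\ell/2,\ell\}$.

Fix a smooth function $w_*$ on $[0,\infty)$, linear near $0$, with $w_*(0)=0$, $w_*'>0$, and $w_*(t)=t^{p-1}$ for $t\ge1$. Choose $t_\varepsilon\to0$ with $t_\varepsilon\|\beta'\|_\infty\to0$. Set

$$w_\varepsilon(t)=t_\varepsilon^{p-1}w_*(t/t_\varepsilon),\qquad F_\varepsilon(\xi)=w_\varepsilon(|\xi|)\,\xi/|\xi|.$$

Truncation and Schauder's fixed point theorem give a solution $v=v_\varepsilon$ of

$$\operatorname{div}F_\varepsilon(\nabla v)=\partial_z\beta(v),\qquad v-g\in W^{1,p}_0(Q).$$

It is smooth in $\Omega\times[0,L]$, and $-m^-<v<m^+$ in $Q$. The family $v_\varepsilon$ is bounded in $W^{1,p}(Q)$ and uniformly Hölder continuous on $\overline Q$.

**Lemma 3.** *$v_z>0$ in $\Omega\times[0,L]$.*

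*Proof.* In $\Omega\times(0,L-\tau)$, the function $y=v-v(\cdot+\tau e_N)$ solves $\operatorname{div}(\bar A\nabla y-bye_N)=0$. Here $\bar A$ is smooth and positive definite, and $b$ is bounded. Since $y\le0$ on the boundary, we may test with $T_\delta(y)$:

$$\frac1\delta\int_{\{0<y<\delta\}}\bar A\nabla y\cdot\nabla y\le\|b\|_\infty\int_{\{0<y<\delta\}}|\nabla y|\longrightarrow0 .$$

Testing with $\zeta T_\delta(y)$, $\zeta\in C_c^\infty$, now shows that $y^+$ solves the same equation. It vanishes on an open set near $z=L-\tau$, so $y^+\equiv0$ by Harnack's inequality. Thus $v_z\ge0$. The strong maximum principle for $v_z$, and Hopf's lemma for $v$ on the top and bottom, finish the proof. ∎

We use the following notation, suppressing $\varepsilon$:

$$t=|\nabla v|,\qquad\nu=\frac{\nabla v}t,\qquad w=w_\varepsilon(t),\qquad\mu=\operatorname{div}(w\nu)=\beta'(v)v_z\ge0,$$

$$q=\frac{tw_\varepsilon'(t)}{w_\varepsilon(t)},\qquad G=I+(q-1)\nu\otimes\nu,\qquad A=DF_\varepsilon(\nabla v)=\frac wtG.$$

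The functions $\beta,\beta',f',f''$ are evaluated at $v$. Uniformly in $\varepsilon$, we have $\lambda_0I\le G\le\lambda_0^{-1}I$ and $|t\,dq/dt|\le C$. Integration along vertical lines gives $\int_Q\mu\le C$.

Since $\nabla t=(\partial_\nu t)\nu+t\,\partial_\nu\nu$, the equation gives

$$\partial_\nu w=\mu-w\operatorname{div}\nu,\qquad|\nabla w|+\frac wt|\nabla t|+w|\nabla G|\le C(\mu+w|\nabla\nu|).\tag{2.2}$$

The linearized operator

$$\mathcal LV=\operatorname{div}(A\nabla V)-\partial_z(\beta'V)$$

annihilates every first derivative of $v$. If $\Theta$ is positively $1$-homogeneous and $C^{1,1}$ near the range of $(V_1,\dots,V_k)$, Euler's identity gives

$$\mathcal L\,\Theta(V_1,\dots,V_k)=\sum_i\Theta_i\,\mathcal LV_i+\sum_{i,j}\Theta_{ij}\,A\nabla V_i\cdot\nabla V_j.\tag{2.3}$$

In particular, $\mathcal Lt=w\sum_kG\nabla\nu_k\cdot\nabla\nu_k$. For smooth $\varphi\ge0$,

$$\mathcal L(\varphi t)=\varphi\mathcal Lt+\operatorname{div}(wG\nabla\varphi)+A\nabla t\cdot\nabla\varphi-\beta't\varphi_z.$$

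Hence, by (2.2),

$$\mathcal L(\varphi t)\ge\lambda_0\varphi w|\nabla\nu|^2+w\,G:D^2\varphi-\beta't\varphi_z-C|\nabla\varphi|(\mu+w|\nabla\nu|).\tag{2.4}$$

**Lemma 4.** *On each compact subset of $Q'=\Omega\times[0,L)$, the integrals of $w|\nabla\nu|^2$ and $f''tw$ are bounded uniformly in $\varepsilon$.*

*Proof.* Take $0\le\zeta\in C_c^\infty(Q')$ with $\zeta_z\le0$. On the bottom $\nu=e_N$, so $t-v_z$ vanishes there together with its gradient. Therefore

$$\lambda_0\int\zeta^2w|\nabla\nu|^2\le\int\zeta^2\mathcal L(t-v_z)\le C\int\zeta|\nabla\zeta|(\mu+w|\nabla\nu|).$$

Young's inequality gives the first bound. Since $H(v)=0$ on the bottom,

$$\int\zeta H'(v)tw=-\int H(v)\operatorname{div}(\zeta w\nu)\le\int w|\nabla\zeta|,$$

which gives the second. ∎

By (2.2) and Lemma 4, $w\nu$ is bounded in $W^{1,1}_{\rm loc}$. We fix a sequence $\varepsilon\to0$ along which $v\to u$ uniformly, $\nabla v\to\nabla u$ a.e., and $H(v)\rightharpoonup\chi$ weakly-$*$. Then $t\to|\nabla u|$ and $w\to|\nabla u|^{p-1}$ in $L^1(Q)$. The pair $(u,\chi)$ is a weak solution, and both functions are nondecreasing in $z$. In particular, $\Delta_pu\ge0$.

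**From now on, $u$ denotes this solution.** In pointwise formulas, $o(1)$ denotes a function tending to zero in $L^1$ on compact subsets of $Q'$.

**Lemma 5.** *If $\psi=f$ or $\psi(s)=e^s-1$, then*

$$\mathcal L\psi(v)=(p-1)\psi''(v)\,tw+\psi'(v)\big((p-1)\mu-av_z\big)+o(1).\tag{2.5}$$

*Proof.* We have

$$\mathcal L\psi(v)=\operatorname{div}(\psi'qw\nu)-a\psi'v_z-\ell'\partial_z(\psi f'').$$

The quotient $\psi(s)/s$ is uniformly bounded and has uniformly bounded variation on $[-m^-,m^+]$. By (2.1) and the monotonicity of $v$ in $z$, the last term has $L^1$ norm $O(\varepsilon)$.

In the first term, $q=p-1$ outside $\{t<t_\varepsilon\}$. On that set the error is at most $C(\psi''tw+\mu+w|\nabla\nu|)$. This is $o(1)$ by Lemma 4 and the choice of $t_\varepsilon$. ∎

**Lemma 6.** *$u_z>0$ a.e. on $\{\nabla u\ne0\}$.*

*Proof.* We have $\nabla u=0$ a.e. on $\{u=0\}$. On a component of $\{u>0,\nabla u\ne0\}$, the strong maximum principle gives $u_z>0$ or $u_z\equiv0$. In the second case, $u$ and $\nabla u$ are constant along vertical segments in the component. Such a segment therefore continues to the top. There $\nabla_xu=0$, so $\nabla u=0$ on the segment by (S2), a contradiction. In $\{u<0\}$, use the bottom instead. ∎

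## 3. The slope estimate

**Proposition 7.** *Each $X_0\in Q$ has a neighbourhood $U$ and a constant $C_1$ such that*

$$\int_{U\cap\{t>C_1(v_z+|v|)\}}(w+\beta't)\longrightarrow0.\tag{3.1}$$

*Consequently, in $U$,*

$$|\nabla u|\le C_1(u_z+|u|)\ \text{ a.e.},\qquad f''t\le C_1f''v_z+o(1).\tag{3.2}$$

*Proof.* The consequences follow from a.e. convergence and (2.1). We prove (3.1).

Write $X_0=(x_0,z_0)$ and fix $z_1\in(z_0,L)$. Let

$$\phi=\kappa\,(z_1-z-M|x-x_0|^2),$$

where $M$ is so large that $\{\phi\ge0,\ z\ge0\}$ is a compact subset of $Q'$. We shall choose $\kappa>0$ small and then $K\geq1$ large. In particular, $\phi\le1$ on $Q$. Constants in this proof are independent of $\varepsilon$, $j$ and $K$.

For $j\ge0$, set $\varphi_j=\big(\phi-\tfrac12(1-2^{-j})\phi(X_0)\big)^+$ and

$$y_j=\Big(\exp\Big(-\frac{f(v)}{\varphi_jt}\Big)-\frac12-\frac{Kv_z}{\varphi_jt}\Big)^+,\qquad\zeta_j=\varphi_jy_j ,$$

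with $y_j=0$ where $\varphi_j=0$. On $\{y_j>0\}$ we have $\nu_N\le\varphi_j/(2K)$. By Lemma 3, and since $\nu_N=1$ on the bottom, $y_j$ has compact support in $Q\cap\{\varphi_j>0\}$.

**Step 1: an energy inequality with a threshold.** Define

$$D_j=\limsup_{\varepsilon\to0}\int\Big[w\big(\zeta_j^2+\zeta_j^2|\nabla\nu|^2+|\nabla\zeta_j|^2\big)+\zeta_j^2\beta't\Big].$$

We claim that, for some $c_0>0$,

$$D_j\le C\limsup_{\varepsilon\to0}\int\zeta_j\,f''t\,(w-c_0)^+.\tag{3.3}$$

Drop the index $j$. Until $\kappa$ is fixed, constants are also independent of $\kappa$. Put

$$r=\varphi t,\qquad s_1=f(v)/r,\qquad s_2=Kv_z/r,\qquad Z=ry^2.$$

The function $Z$ is $C^{1,1}$, and is $1$-homogeneous in $(r,f(v),v_z)$. On $\{y>0\}$ we have $0\le s_1\le\log2$ and $0\le s_2\le\frac12$. There (2.3) gives

$$\mathcal LZ=\theta y\,\mathcal Lr-2ye^{-s_1}\mathcal Lf(v)+2r\big(A\nabla y\cdot\nabla y+ye^{-s_1}A\nabla s_1\cdot\nabla s_1\big),$$

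where $\theta=e^{-s_1}(1+2s_1)-\frac12+s_2\in[\frac12,2]$. Let

$$\mathcal G=\varphi^2w\big(y|\nabla\nu|^2+y|\nabla s_1|^2+|\nabla y|^2\big).$$

Since $\varphi_z=-\kappa$ and $|\nabla\varphi|+|D^2\varphi|\le C\kappa$, formulas (2.4) and (2.5) yield

$$\varphi\mathcal LZ\ge c\,\mathcal G+\frac\kappa2\zeta\beta't-Cy\big(\kappa w+\kappa\varphi w|\nabla\nu|+\varphi\mu+\varphi f''tw\big)+o(1).\tag{3.4}$$

On the other hand, integration by parts, $\varphi_z\le0$ and (2.2) give

$$\int\varphi\mathcal LZ\le C\kappa\int|A\nabla Z|\le C\kappa\int y\big(w+\varphi\mu+\varphi w|\nabla\nu|+\varphi w|\nabla y|\big).\tag{3.5}$$

To control $yw$, differentiate $f(v)=s_1\varphi t$ in the direction $\nu$:

$$f'=\varphi\,\partial_\nu s_1+s_1\partial_\nu\varphi+s_1\varphi\,\partial_\nu t/t .$$

For small $\kappa$, wherever $|f'|=1$ and $y>0$, this implies

$$\tfrac12\le\varphi|\nabla s_1|+C\varphi\big(|\nabla\nu|+\mu/w\big).$$

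Also $w1_{\{|f'|<1\}}=o(1)$, because $\nabla u=0$ a.e. on $\{u=0\}$. Multiplying by $yw$ and using Young's inequality, we get

$$yw\le C\mathcal G+C\zeta\mu+o(1).\tag{3.6}$$

Combine (3.4)–(3.6) and fix $\kappa$ small. Then

$$\int(\mathcal G+yw+\zeta\beta't)\le C\int\zeta\mu+C\int\zeta f''tw+o(1).$$

On $\{y>0\}$ we have $\mu=\beta't\nu_N\le\beta't/K$, so the first term on the right is absorbed for large $K$. Since $\beta'\ge\ell f''/2$, we can also absorb $C\int\zeta f''t\min(w,c_0)$ if $c_0$ is small. The left side dominates a multiple of the integral defining $D_j$. This proves (3.3).

**Step 2: superlinearity.** Set

$$V_j=\limsup_{\varepsilon\to0}\int_{\{w>c_0/4\}}w\zeta_j^4 .$$

By (2.2), $\limsup\int|\nabla(w\zeta_j^2)|\le CD_j$. On $\{w>c_0/4\}$ we have $w\zeta_j^4\le C(w\zeta_j^2)^{N/(N-1)}$. Sobolev's inequality therefore gives

$$V_j\le CD_j^{N/(N-1)}.\tag{3.7}$$

Next we show that

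$$\zeta_j\ge c\,4^{-j}\quad\text{on }\{\zeta_{j+1}>0\}.\tag{3.8}$$

At such a point, $\varphi_j\ge c2^{-j}$ and $\varphi_{j+1}/\varphi_j\le1-c2^{-j}$. Form $s_1,s_2$ with $\varphi_{j+1}$, and let $\gamma(\tau)=e^{-\tau s_1}-\frac12-\tau s_2$. Then $\gamma(0)=\frac12$, $\gamma(1)>0$, and $|\gamma'|$ varies by at most a factor $2$ on $[0,1]$. Hence $\gamma(\tau)\ge(1-\tau)/4$. Since $y_j=\gamma(\varphi_{j+1}/\varphi_j)$, we obtain (3.8).

Now let $P=w-\beta\nu_N$. By (2.2), the singular term $\mu$ cancels in its normal derivative:

$$\partial_\nu P=-w\operatorname{div}\nu-\beta\,\partial_\nu\nu_N .$$

For large $K$ we have $|P-w|\le c_0/4$ on $\{\zeta_j>0\}$. On this set, therefore,

$$(w-c_0)^+\le(P-c_0/2)^+\le w\,1_{\{w>c_0/4\}}.$$

Using $f''t=\nu\cdot\nabla(f'(v))$ and $|f'|\le1$, we find

$$\begin{aligned}\int\zeta_j^3f''t\,(w-c_0)^+&\le\int\big|\operatorname{div}\big(\zeta_j^3(P-c_0/2)^+\nu\big)\big|\\&\le C\int_{\{w>c_0/4\}}w\,\zeta_j^2\big(|\nabla\zeta_j|+\zeta_j|\nabla\nu|\big).\end{aligned}$$

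Together with (3.3), (3.8) and the Cauchy–Schwarz inequality, this gives

$$D_{j+1}\le C\,64^j(D_jV_j)^{1/2}.\tag{3.9}$$

**Step 3: iteration.** By (3.3) and Lemma 4, $D_0\le C$. By Lemma 6,

$$V_0\le\int_{\{Ku_z\le|\nabla u|\}}|\nabla u|^{p-1}\longrightarrow0\qquad\text{as }K\to\infty .$$

So $D_1$ is as small as we wish when $K$ is large. By (3.7) and (3.9),

$$D_{j+1}\le C\,64^jD_j^{1+\frac1{2(N-1)}}.$$

We may therefore fix $K$ so that $D_j\to0$.

Let $U=Q\cap\{\phi>\frac34\phi(X_0)\}$ and $C_1=16K/\phi(X_0)$. On the set in (3.1), we have $\varphi_j\ge\phi(X_0)/4$ and $y_j\ge\frac14$ for every $j$. The upper limit of the integral in (3.1) is thus at most $CD_j$ for every $j$, so it is zero. ∎

## 4. The interface and the positive phase

Let $h(x)=\inf\{z:u(x,z)>0\}$ and $\Gamma=Q\cap\partial\{u>0\}$. By (3.2), locally $\xi\cdot\nabla u^+\ge-u^+$ whenever $|\xi-e_N|\le1/C_1$. Hence

$$u^+(X+\tau\xi)\ge e^{-\tau}u^+(X)\qquad(\tau\ge0\text{ small}).\tag{4.1}$$

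Near each point of $\Gamma$, the set $\{u>0\}=\{z>h(x)\}$ is therefore a Lipschitz epigraph. In particular, $\{h>0\}$ is open and $\Gamma$ is the graph of $h$ over it.

If $m^->0$, then $0<h<L$. In the connected open set $\{0<z<h(x)\}$, the function $u$ is $p$-subharmonic, nonpositive and not identically zero. By (S1) it is negative there.

If $m^-=0$, take $0\le\zeta\in C_c^\infty(\{0\le z<h(x)\})$ with $\zeta_z\le0$. Since $\beta(0)=0$,

$$\int(w\nu\cdot\nabla\zeta-\beta\zeta_z)=-\int_{\{z=0\}}w\zeta\le0 .$$

In the limit, $\int\chi|\zeta_z|\le0$. Thus in both cases

$$\chi=1_{\{z>h(x)\}}.\tag{4.2}$$

In the rest of this section and in Sections 5–6, we work in a small ball $B\Subset Q$ centred on $\Gamma$, in which (3.2) holds and $|u|<\frac12$. We write $d(X)=z-h(x)$.

**Lemma 8.** *After shrinking $B$, we have in $B\cap\{u>0\}$*

$$u\ge cd,\qquad c\,\frac ud\le u_z\le|\nabla u|\le C\,\frac ud .\tag{4.3}$$

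*Moreover, $u$ satisfies a uniform Harnack inequality on the balls $B_{cd(X)}(X)$.*

*Proof.* Testing (1.1) with $\zeta T_\delta(u^-)$ gives $\Delta_pu^-\ge a\,\partial_zu^-$. Hence

$$\Delta_pu^+=\Delta_pu+\Delta_pu^-\ge\ell\,\partial_z\chi.$$

For $X_1\in\Gamma$, formula (4.2), Caccioppoli's inequality and (4.1) give

$$r^{N-1}\le\frac Cr\int_{B_{2r}(X_1)}|\nabla u^+|^{p-1}\le Cr^{N-p}\sup_{B_{4r}(X_1)}(u^+)^{p-1}\le Cr^{N-p}u(X_1+Cre_N)^{p-1}.$$

So $u\ge cd$. It follows that $au\le C(u/d)^{p-1}$; for $p<2$ this uses only boundedness of $u$. The Harnack inequality now follows from (S1).

Suppose the gradient bounds fail along points $X_j+r_je_N$, with $X_j\in\Gamma$ and $r_j\to0$. Put

$$M_j=u(X_j+r_je_N),\qquad U_j(Y)=u^+(X_j+r_jY)/M_j.$$

By Harnack's inequality and monotonicity in $z$, the $U_j$ are locally uniformly bounded. They are $p$-subharmonic and vanish on a fixed downward cone. The weak Harnack inequality then gives $U_j(Y)\le C|Y|^\alpha$ for $|Y|\le1$.

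Where $U_j>0$, we have $\Delta_pU_j=a_j\partial_zU_j$, with $a_j=ar_j^{p-1}M_j^{2-p}\to0$. By (S2), a subsequence converges in $C^1_{\rm loc}$, on a cone about the positive $z$-axis, to a $p$-harmonic function $U$. It satisfies

$$U(e_N)=1,\qquad U(Y)\le C|Y|^\alpha\ \text{ for }|Y|\le 1,\qquad|\nabla U|\le C_1U_z.$$

By (S3) and the last inequality, $V=U_z^{p-1}$ belongs to $W^{1,2}_{\rm loc}$. The field $\partial_zF(\nabla U)$ is divergence free. Where $\nabla U\ne0$, it equals

$$\frac1{p-1}\Big(\frac{|\nabla U|}{U_z}\Big)^{p-2}\Big(I+(p-2)\frac{\nabla U\otimes\nabla U}{|\nabla U|^2}\Big)\nabla V .$$

Elsewhere, both this field and $\nabla V$ vanish a.e. So $V\ge0$ solves a uniformly elliptic equation in divergence form. It is not identically zero, and hence $V(e_N)>0$. This contradicts the choice of the sequence. ∎

By (3.2) and (4.3), there is $\theta_0\in(0,1)$ such that

$$\theta_0|\nabla u|\le u_z+u^-\quad\text{a.e. in }B.\tag{4.4}$$

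## 5. A maximum principle across the interface

For a symmetric matrix $S$, let $\mathcal M(S)=\inf\{G':S\mid\lambda_0I\le G'\le\lambda_0^{-1}I\}$.

**Proposition 9.** *There is a constant $C_2$ with the following property. Let $D\Subset B$ be open, $\varphi\in C^\infty(\overline D)$, $0<\varphi\le4$, and $\xi\in\mathbb R^N$ with $|\xi|\le3$. Let $\Lambda$ be a constant, and suppose*

$$\Lambda\ge C_2,\qquad\Lambda\ge C_2|\nabla\varphi|,\qquad\mathcal M(D^2\varphi)\ge C_2\Big(\frac{|\nabla\varphi|^2}\varphi+\Lambda\Big).\tag{5.1}$$

*Set*

$$Y=\varphi|\nabla u|-\xi\cdot\nabla u+\Lambda(e^u-1).$$

*If $Y\le-\gamma|\nabla u|$ a.e. near $\partial D$ for some $\gamma>0$, then $Y\le0$ a.e. in $D$.*

*Proof.* Let $Y_\varepsilon$ be the same expression with $v$ in place of $u$. By (2.4) and (2.5),

$$\begin{aligned}\mathcal LY_\varepsilon\ge{}&w\Big(\mathcal M(D^2\varphi)-C\frac{|\nabla\varphi|^2}\varphi\Big)-C|\nabla\varphi|(a+\ell'f'')t\\&+\Lambda e^v\big((p-1)tw+(p-1)\ell'f''v_z+(p-2)av_z\big)+o(1).\end{aligned}$$

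By (3.2), the terms containing $f''$ have nonnegative sum up to $o(1)$ when $C_2$ is large. Thus $\mathcal LY_\varepsilon\ge\Lambda\mathcal R_\varepsilon+o(1)$, where

$$\mathcal R_\varepsilon=C_2w+e^v\big((p-1)tw+(p-2)av_z\big)-\frac C{C_2}\,at .$$

For large $C_2$, the a.e. limit $\mathcal R$ satisfies

$$\mathcal R\ge|\nabla u|^{p-1}\quad\text{on }\{Y\ge0\}.\tag{5.2}$$

For $p\le2$, this follows from $s\le\eta s^p+C_\eta s^{p-1}$ for $s\geq 0$. For $p>2$, note that $\Lambda u^-\le14|\nabla u|$ on $\{Y\ge0\}$. Then (4.4) gives $u_z\ge\theta_0|\nabla u|/2$, so the term $(p-2)ae^uu_z$ dominates the negative term.

Let $D_0\subset D$ be an open neighbourhood of $\partial D$, relative to $D$, on which the boundary hypothesis holds. Choose $0\le\zeta\in C_c^\infty(D)$ with $\zeta=1$ on $D\setminus D_0$ and $\operatorname{supp}\nabla\zeta\subset D_0$. Put $E_\varepsilon=\{Y_\varepsilon>0\}\cap\operatorname{supp}\nabla\zeta$. Testing with $\zeta T_\delta(Y_\varepsilon)$ and letting $\delta\to0$ gives

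$$\int_{\{Y_\varepsilon>0\}}\zeta\,\mathcal LY_\varepsilon\le C\int_{E_\varepsilon}\big(|A\nabla Y_\varepsilon|+\beta'Y_\varepsilon\big)\le C\int_{E_\varepsilon}\big(w+w|\nabla\nu|+\beta'(t+v^+)\big).\tag{5.3}$$

From here on, constants may depend on $\varphi,\Lambda,\gamma$ and $\zeta$. We show that the right side tends to zero.

At a.e. point of $D_0$, either $Y<0$, or $\nabla u=0$ and $u\le0$. Therefore $\int_{E_\varepsilon}(w+t+v^+)\to0$. In view of Lemma 4, (2.1) and (3.2), it remains to prove that $\int_{E_\varepsilon}f''v_z\to0$.

For fixed $\eta>0$, the part where $|v|\ge\eta t$ tends to zero by (2.1). On the rest of $E_\varepsilon$, we have $\varphi-\xi\cdot\nu\ge-\gamma/4$ if $\eta$ is small. Choose a smooth function $b(X,\nu)\in[0,1]$, compactly supported in $X\in D_0$, such that

* $b=1$ if $X\in\operatorname{supp}\nabla\zeta$ and $\varphi-\xi\cdot\nu\ge-\gamma/4$;
* $b=0$ if $\varphi-\xi\cdot\nu\le-\gamma/2$.

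Let $\zeta_\rho=(1-|d|/\rho)^+$. The measures $\ell'f''v_z$ converge to $\ell\,\partial_z\chi$, which is supported on $\Gamma$. Also $\ell'f''v_z\le\mu=\operatorname{div}(w\nu)$. Hence

$$\begin{aligned}\limsup_{\varepsilon\to0}\ \ell'\!\int bf''v_z&\le\limsup_{\varepsilon\to0}\int b\,\zeta_\rho\,\mu\\&\le C\limsup_{\varepsilon\to0}\int_{D\cap\{|d|<\rho\}}\Big(w+w|\nabla\nu|+\frac{bw}\rho\Big).\end{aligned}$$

The contribution of the first two terms tends to zero with $\rho$, by Lemma 4. For the third, consider a point where $\nabla u\neq0$ and the limit of $b$ is positive. There the boundary hypothesis forces $\gamma|\nabla u|/2\le\Lambda u^-$. So the third term contributes at most $C\sup_{D\cap\{|d|<\rho\}}(u^-)^{p-1}$, which also tends to zero.

Thus the right side of (5.3) tends to zero. Since $\mathcal R_\varepsilon\ge-Ct$, Fatou's lemma and (5.2) give $\int_{\{Y>0\}}\zeta|\nabla u|^{p-1}=0$. By Lemma 8, $Y\le0$ wherever $\nabla u=0$. The proposition follows. ∎

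## 6. The interface is $C^{1,\alpha}$

Move a point of $\Gamma$ in the concentric half of $B$ to the origin. All constants will be independent of this point. Write $n=\nabla u/|\nabla u|$. Inequalities involving $n$ are meant a.e. on $\{\nabla u\neq0\}$.

Let $R_0^2=1-\theta_0^2$ and $\lambda=\theta_0^2/4$. Let $J$ be large in terms of the Lipschitz constant of $h$. For a small $\sigma>0$, consider the property

$$|n-\omega|^2\le R^2(1+S)\ \text{ in }B_{Jr},\qquad\text{where }S=\frac{\sigma u^-}{r|\nabla u|}.\tag{6.1}$$

The term $S$ allows for degeneracy of the negative phase.

**Lemma 10.** *There are $\sigma,\gamma,\rho,r_0\in(0,1)$, with $\rho\le\gamma$, for which the following holds. Suppose (6.1) holds with $|\omega|\le1$, $R\le R_0$, $r\le r_0$ and $R^2/r\ge R_0^2/r_0$. Then it holds with $(r,R^2,\omega)$ replaced by $(\rho r,\gamma R^2,\omega')$, for some $|\omega'|\le1$.*

*Proof.* Fix $\rho_0<\frac18$ so that $d\ge r/8$ in $B_{2\rho_0r}(re_N/4)$. Let $B_*=B_{\rho_0r}(re_N/4)$, and let $n_*$ be the mean of $n$ over $B_*$.

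Call a unit vector $b$ *admissible* if $b\cdot(n_*-\omega)\le R/2$. For such $b$, put

$$\Pi=|n-\omega|^2-R^2+\lambda R\big(b\cdot(n-\omega)-R\big)=\varphi_0-\xi\cdot n .$$

Here $\xi=2\omega-\lambda Rb$, and $\varphi_0=1+|\omega|^2-R^2-\lambda R(b\cdot\omega+R)$ lies in $[2\lambda,3]$. By (6.1),

$$\Pi\le2R^2S\quad\text{in }B_{Jr}.\tag{6.2}$$

**Step 1: a gain away from the interface.** In $B_{Jr}\cap\{u>0\}$, the function $-\Pi|\nabla u|=\xi\cdot\nabla u-\varphi_0|\nabla u|$ is nonnegative. By the computation (2.3), it is a supersolution of the linearized equation. By admissibility, the mean of $-\Pi$ on $B_*$ is at least $\lambda R^2/2$.

Any point of $B_r\cap\{d\ge\delta r\}$ can be joined to $B_*$ by a Harnack chain in $B_{Jr}\cap\{u>0\}$, of length bounded in terms of $\delta$. By Lemma 8, $|\nabla u|$ is comparable to a constant along the chain and bounded below. The rescaled linearized equation is thus uniformly elliptic there, with bounded drift. The weak Harnack inequality gives

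$$\Pi\le-c(\delta)R^2\quad\text{in }B_r\cap\{d\ge\delta r\}.\tag{6.3}$$

**Step 2: a gain at the interface.** Let

$$\psi(X)=|X-e_N/4|^{-m}-3^m.$$

Choose $m\ge2$ so large that $\mathcal M(D^2\psi)\ge c_1>0$ for $\rho_0\le|X-e_N/4|\le\frac12$. Then $\psi\le-1$ near the outer sphere of this annulus, and $\psi\ge1$ in some ball $B_{\rho_1}$ contained in it. Let $\Lambda_0=\max(4,C_2\sup|\nabla\psi|)$, the supremum being over the annulus. We apply Proposition 9 with

$$D=B_{r/2}(re_N/4)\setminus\overline{B_*},\qquad\varphi=\varphi_0+\sigma R^2\psi(X/r),\qquad\Lambda=\Lambda_0\sigma R^2/r .$$

We have $\mathcal M(D^2\varphi)\ge c_1\sigma R^2/r^2$ and $|\nabla\varphi|^2/\varphi\le C\sigma^2R^4/r^2$. So (5.1) holds if first $\sigma$ and then $r_0$ are small. Moreover,

$$\frac Y{|\nabla u|}=\Pi+\sigma R^2\psi(X/r)+\frac{\Lambda(e^u-1)}{|\nabla u|}.$$

Near $\partial D$ there are three cases. If $\delta<\frac18$, the first two occur only near the outer sphere.

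* Where $u<0$, the last term is at most $-\Lambda_0R^2S/2$. By (6.2), $Y/|\nabla u|\le-\sigma R^2$.
* Where $0<d<\delta r$, we have $\Pi\le0$. By (4.3), the last term is at most $C\Lambda_0\delta\sigma R^2$. Fix $\delta$ small, independently of $\sigma$, so that $Y/|\nabla u|\le-\sigma R^2/2$.
* Where $d\ge\delta r$, (6.3) gives $Y/|\nabla u|\le(-c(\delta)+C\sigma)R^2$. This is negative for small $\sigma$.

Hence $Y\le0$ in $D$. For every admissible $b$, it follows that

$$\Pi\le R^2(-\sigma+\Lambda_0S)\quad\text{in }B_{\rho_1r}.\tag{6.4}$$

By continuity in $b$, the exceptional null set can be taken independent of $b$.

**Step 3: the new centre.** Put $y=(n-\omega)/R$, $y_*=(n_*-\omega)/R$ and $\eta=\sigma/8$. Then $|y_*|\le1$ and $|y|^2\le1+S$. Let $\omega'=\omega+\eta(n_*-\omega)$, so that $|\omega'|\le1$. Consider a point of $B_{\rho_1r}$.

If $y\cdot y_*\ge|y|/2$, then

$$|y-\eta y_*|^2\le|y|^2-\eta|y|+\eta^2\le1-\eta/2+S .$$

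Otherwise $b=y/|y|$ is admissible, and (6.4) reads

$$(|y|^2-1)\Big(1+\frac\lambda{1+|y|}\Big)\le-\sigma+\Lambda_0S.$$

Thus $|y|^2\le1-\sigma/2+\Lambda_0S$, and

$$|y-\eta y_*|^2\le(1+\eta)|y|^2+2\eta\le1-\eta+2\Lambda_0S .$$

In both cases, $|n-\omega'|^2\le R^2(\gamma+2\Lambda_0S)$ with $\gamma=1-\eta/2$. Replacing $r$ by $\rho r$ replaces $S$ by $S/\rho$. It suffices to take $\rho=\min(\rho_1/J,\gamma/(2\Lambda_0))$. ∎

By (4.4),

$$|n-\theta_0e_N|^2\le R_0^2+2\theta_0u^-/|\nabla u|.$$

So (6.1) holds with $(r_0,R_0^2,\theta_0e_N)$ when $r_0$ is small. Iterating Lemma 10 shows that the oscillation of $n$ on $B_r\cap\{u>0\}$ is at most $Cr^\alpha$.

For small $s>0$, the level set $\{u=s\}$ is a graph with gradient $-(n_1,\dots,n_{N-1})/n_N$, and $n_N\ge\theta_0$. These graphs converge uniformly to $\Gamma$ as $s\downarrow0$. Hence the oscillation of $\nabla h$ on balls of radius $r$ is at most $Cr^\alpha$. Thus $\Gamma$ is locally $C^{1,\alpha}$.

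## 7. Analyticity

By (S2), $u$ is $C^{1,\alpha}$ up to $\Gamma$ from each side, after decreasing $\alpha$. By (4.3), $u_z>0$ on the positive side of $\Gamma$.

If $m^->0$, the same holds on the negative side. To see this, take coordinates $Y$ centred at a point of $\Gamma$, with $Y_N$ along the normal into $\{u<0\}$, and fix $0<\alpha'<\alpha$. For large $C$ and small $\rho$, the function

$$Y_N+CY_N^{1+\alpha'}-2|Y|^{1+\alpha'}$$

is $p$-subharmonic in $\{Y_N>|Y|^{1+\alpha'}\}\cap B_\rho$, and nonpositive where $Y_N=|Y|^{1+\alpha'}$. The closure of this region, apart from the origin, lies in $\{u<0\}$. There $u^-$ is positive and $p$-superharmonic. So $u^-$ dominates a positive multiple of this barrier, and its normal derivative is nonzero.

Define the hodograph transform $k$ by $u(x,k(x,s))=s$, for $s$ near $0$. If $m^-=0$, take only $s\ge0$. Then $k(x,0)=h(x)$. Put $W=(1+|\nabla_xk|^2)^{1/2}$. By (4.2) and a change of variables, (1.1) becomes

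$$\operatorname{div}_{x,s}\mathcal A(\nabla k)=a+\ell\,\delta_{\{s=0\}},\qquad\mathcal A(\nabla k)=\Big(\frac W{k_s}\Big)^{p-2}\Big(-\nabla_xk,\ \frac{W^2}{k_s}\Big).\tag{7.1}$$

If $m^-=0$, this means $\operatorname{div}\mathcal A=a$ for $s>0$ and $\mathcal A_N=\ell$ at $s=0$. In either case, the condition on $s=0$ is (1.2).

The equation is elliptic. Indeed, for $\eta=(\eta',\eta_N)$,

$$-D\mathcal A(\nabla k)\eta\cdot\eta=DF(\nabla u)\tilde\eta\cdot\tilde\eta,\qquad\tilde\eta=(\eta',0)+\eta_N\nabla u .\tag{7.2}$$

Difference quotients of $k$ in $x$ solve homogeneous elliptic equations in divergence form, with coefficients Hölder continuous on each side of $s=0$. Schauder estimates for transmission or conormal problems [LU] show that $\nabla_xk$ is $C^{1,\alpha}$ on each side. Solving the equation for $k_{ss}$ gives $k\in C^{2,\alpha}$ on each side.

Now regard $(k(x,s),k(x,-s))$, for $s\ge0$, as a solution of an analytic elliptic system. Its boundary conditions are continuity and the jump condition for $\mathcal A_N$.

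These satisfy the complementing condition. Take a decaying solution $e^{i\xi'\cdot x}\kappa(s)$, $\xi'\ne0$, of the frozen homogeneous linearized problem. Multiply the equation by its complex conjugate and integrate in $s$. The boundary terms cancel. Taking real parts and using (7.2) gives $\kappa=0$. The same argument applies to the conormal problem when $m^-=0$.

Morrey's theorem states that $C^{2,\alpha}$ solutions of analytic elliptic systems with analytic complementing boundary conditions are analytic up to a flat boundary [M, Chapter 6]; see also [KNS]. Thus $k$ is analytic up to $s=0$ from each side. This proves Theorem 2. It also proves (a) and (b) of Theorem 1 for the solution $u$.

## 8. All weak solutions

Let $m^->0$, and let $(\tilde u,\tilde\chi)$ be any weak solution. It is continuous on $\overline Q$ by (S1). Write

$$\mathcal E(\xi,\xi')=(F(\xi)-F(\xi'))\cdot(\xi-\xi').$$

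This is positive unless $\xi=\xi'$.

**Lemma 11.** *Let $(u_1,\chi_1)$ and $(u_2,\chi_2)$ be weak solutions. Then*

$$\limsup_{\delta\to0}\int_\Omega\iint_{0<z<z'<L}T_\delta'(u_1-u_2)\,\mathcal E(\nabla u_1,\nabla u_2)\,dz\,dz'\,dx\le\ell\,\big|\{X\in Q:u_1(X)>0=u_2(X)\}\big|,$$

*where on the left $u_1$ is evaluated at $(x,z)$ and $u_2$ at $(x,z')$.*

*Proof.* Extend both pairs by $(-m^-,0)$ for $z<0$ and by $(m^+,1)$ for $z>L$. Write $T=T_\delta$ and $\partial=\partial_z+\partial_{z'}$.

Since $g$ is monotone, $T(u_1-u_2(\cdot+\tau e_N))$ belongs to $W_0^{1,p}(\Omega\times(0,L-\tau))$ for $0<\tau<L$. Use it as a test function in the equations for $u_1$ and $u_2(\cdot+\tau e_N)$, and subtract. The term containing $a$ is an exact $z$-derivative and vanishes. After integration in $\tau$, the integral in the lemma equals

$$\ell\int_\Omega\iint_{z<z'}\big(\chi_1+(1-\chi_2)-1\big)\,\partial\,T(u_1-u_2).$$

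The functions

$$T(u_1-u_2),\qquad E_1=T(u_1^+-u_2)-T(-u_2),\qquad E_2=T(u_1+u_2^-)-T(u_1)$$

vanish for $z\le0$ and for $z'\ge L$. Since $\partial$ is tangent to the diagonal, their $\partial$-derivatives integrate to zero over $\{z<z'\}$. Considering separately the signs of $u_1$ and $u_2$, we find that a.e.

$$\chi_1\,\partial\,T(u_1-u_2)=\partial E_1+\chi_1\,\partial_{z'}T(-u_2),$$

$$(1-\chi_2)\,\partial\,T(u_1-u_2)=\partial E_2+(1-\chi_2)\,\partial_zT(u_1).$$

So the integral equals

$$\ell\int_Q\big[(1-\chi_2)T(u_1)-\chi_1T(-u_2)\big].$$

Its limit as $\delta\to0$ is at most $\ell|\{u_1>0,u_2\le0\}|-\ell|\{u_1>0,u_2<0\}|$. ∎

Let $\mathcal N$ be an open neighbourhood of $\Omega\times\{0\}$ on which the hodograph transform $k$ of $u$ is defined, smooth on each side of $s=0$, and satisfies $k_s>0$. On the open set $\mathcal O=\{X\in Q:(x,\tilde u(X))\in\mathcal N\}$, define

$$\vartheta(X)=k(x,\tilde u(X))-z .$$

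Then $\vartheta$ is continuous, belongs to $W^{1,p}_{\rm loc}(\mathcal O)$, and satisfies $\tilde u(X)=u(X+\vartheta(X)e_N)$.

Let $\xi(X)=\nabla u(X+\vartheta(X)e_N)$. Where $\tilde u=0$, take the limit from below if $\vartheta>0$ and from above if $\vartheta<0$.

Apply Lemma 11 to the pairs $(\tilde u,u)$ and $(u,\tilde u)$. In each case fix the argument $X$ of $\tilde u$, and use $s=u$ as the variable in the remaining integral. Fatou's lemma gives

$$\int_{\{\vartheta>0\}}\frac{\mathcal E(\nabla\tilde u,\xi)}{\xi_N}\le0,\qquad\int_{\{\vartheta<0\}}\frac{\mathcal E(\nabla\tilde u,\xi)}{\xi_N}\le\ell\,|\{\tilde u=0,\ \vartheta<0\}|.$$

On $\{\tilde u=0,\vartheta<0\}$ we have $\nabla\tilde u=0$ a.e. By (1.2), the second integrand there equals

$$W|\nabla u^+|^{p-1}=\ell+W|\nabla u^-|^{p-1}>\ell,$$

evaluated at $(x,h(x))$. So this set is null, and both integrals vanish. Hence $\nabla\tilde u=\xi$ a.e. on $\{\vartheta\ne0\}$, and $\{\tilde u=0\}$ is null. The chain rule and the identity $k(x,u(X))=z$ now give $\nabla\vartheta=0$ a.e. Thus $\vartheta$ is locally constant in $\mathcal O$.

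Take a zero of $\tilde u$, and let $\vartheta_0$ be the value of $\vartheta$ there. The set

$$\{x\in\Omega:\tilde u(x,h(x)-\vartheta_0)=0\}$$

is nonempty, closed and open, so it equals $\Omega$. Moreover, $\tilde u=u(\cdot+\vartheta_0e_N)$ near $\Gamma-\vartheta_0e_N$.

In particular, $\tilde u$ increases strictly in $z$ through each of its zeros. It therefore has exactly one zero on each vertical line. This proves (a) and (b) for $\tilde u$, with $h-\vartheta_0$ in place of $h$. Local Lipschitz continuity follows from (b) and (S2).

Finally, let $x$ tend to a point $\bar x\in\partial\Omega$. By continuity, $g(\bar x,\cdot)$ has zeros differing by $\vartheta_0$. If it has only one zero for some $\bar x$, then $\vartheta_0=0$. In that case $\tilde\chi=\chi$ a.e., and testing the difference of the two equations with $\tilde u-u$ gives $\int_Q\mathcal E(\nabla\tilde u,\nabla u)=0$. Hence $\tilde u=u$. This completes the proof of Theorem 1. ∎

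## References

[C] L. Caffarelli, *A Harnack inequality approach to the regularity of free boundaries. Part I*, Rev. Mat. Iberoamericana 3 (1987).

[Ca] J. Carrillo, *Entropy solutions for nonlinear degenerate problems*, Arch. Ration. Mech. Anal. 147 (1999).

[CL1] S. Challal, A. Lyaghfouri, *Regularity results for a quasilinear free boundary problem*, Math. Model. Anal. 25 (2020).

[CL2] S. Challal, A. Lyaghfouri, *Continuity of the free boundary in a problem involving the A-Laplacian*, arXiv:1906.11791.

[CM] A. Cianchi, V. Maz'ya, *Second-order two-sided estimates in nonlinear elliptic problems*, Arch. Ration. Mech. Anal. 229 (2018).

[CY] X. Chen, F. Yi, *Regularity of the free boundary of a continuous casting problem*, Nonlinear Anal. 21 (1993).

[DJ] D. De Silva, D. Jerison, *A gradient bound for free boundary graphs*, arXiv:1009.4694.

[FL] F. Ferrari, C. Lederman, *Lipschitz regularity of solutions to two-phase p-Laplacian free boundary problems with right hand side*, arXiv:2603.15024.

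[K1] A. Karakhanyan, *Regularity for a quasilinear continuous casting problem*, arXiv:1512.08160.

[K2] A. Karakhanyan, *Optimal regularity for phase transition problems with convection*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).

[K3] A. Karakhanyan, *Lipschitz continuity of free boundary in the continuous casting problem with divergence form elliptic equation*, Discrete Contin. Dyn. Syst. 36 (2016).

[KNS] D. Kinderlehrer, L. Nirenberg, J. Spruck, *Regularity in elliptic free boundary problems I*, J. Analyse Math. 34 (1978).

[Ko] N. Korevaar, *An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation*, Proc. Sympos. Pure Math. 45 (1986).

[KR] A. Karakhanyan, J.-F. Rodrigues, *The Stefan problem with constant convection*, preprint.

[Li] G. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988).

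[LN] J. Lewis, K. Nyström, *Regularity of Lipschitz free boundaries in two-phase problems for the p-Laplace operator*, Adv. Math. 225 (2010).

[LU] O. Ladyzhenskaya, N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[M] C. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.

[T] N. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967).

[Y] F. Yi, *The uniqueness of steady-state solution for two-phase continuous casting problem*, J. Partial Differential Equations 3 (1990).
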